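\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A short proof of Kostov's theorem on the weak Deligne--Simpson problem for index of rigidity 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{rems}[tm]{Remarks}
\newtheorem{defi}[tm]{Definition}
\newtheorem{nota}{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\begin{document}
\maketitle

\section{Introduction}

\subsection{Fuchsian systems and representations}

Let ${\rm d}X/{\rm d}z=\bigl(\sum_{j=1}^{p+1}A_j/(z-a_j)\bigr)X$ be a Fuchsian system of size $n$ on the Riemann sphere, non-singular at infinity. Its residues $A_j$ and its suitably ordered monodromy operators $M_j$ satisfy
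\begin{equation}\label{rel}
A_1+\dots+A_{p+1}=0,\qquad\mbox{resp.}\qquad M_1\cdots M_{p+1}=I .
\end{equation}
We study these two equations together. In a statement containing ``resp.'', the additive version comes first and the multiplicative one second.

\begin{defi}
A {\em representation} $X$ is a finite-dimensional complex vector space with operators $X_1,\dots,X_{p+1}$ whose sum is $0$, resp.\ whose product is $I$. A {\em morphism} $X\to Y$ is a linear map $T$ with $Y_jT=TX_j$ for all $j$. The {\em centralizer} of $X$ is {\em trivial} if every morphism $X\to X$ is scalar.
\end{defi}

\subsection{The Deligne--Simpson problem and its weak form}

Fix conjugacy classes $C_1,\dots,C_{p+1}$ in $gl(n,\mathbb C)$, resp.\ in $GL(n,\mathbb C)$. The {\em Deligne--Simpson problem (DSP)} is called {\em solvable} for them if some irreducible representation has $X_j\in C_j$ for all $j$. The {\em weak DSP} is called solvable if some representation with trivial centralizer does. Either property forces the following condition, which we always assume:
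\begin{equation}\label{evs}
\mbox{the $n(p+1)$ eigenvalues have sum $0$, resp.\ product $1$.}
\end{equation}

\begin{defi}
The eigenvalues are {\em generic} if there is no way to select the same number $s$ of them from each class, with $0<s<n$ and respecting multiplicities, so that the selected ones have sum $0$, resp.\ product $1$.
\end{defi}

V.~P.~Kostov \cite{Ko1} found a large family of tuples of classes for which the weak DSP is not solvable. His proof depends on an appendix by O.~Gabber. We give a shorter proof, whose core is an induction on the dimension using only linear algebra.

\subsection{Earlier results}

\begin{nota}
Put $d_j=\dim C_j$ and $r_j=\min_\lambda\rk(X_j-\lambda I)$, where $X_j\in C_j$. Katz's {\em index of rigidity} \cite{Ka} is $\kappa=2n^2-\sum_jd_j$. These numbers are determined by the Jordan normal forms (JNFs) of the classes, that is, by the sizes of the Jordan blocks grouped by eigenvalue.
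\end{nota}

After the first results of Simpson \cite{Si}, Kostov solved the DSP for generic eigenvalues in terms of the inequalities
\[
(\alpha)\ \ \kappa\le2,\qquad
(\beta)\ \ \sum_{i\ne j}r_i\ge n\ \mbox{ for every }j,\qquad
(\omega)\ \ \sum_jr_j\ge2n .
\]
If $n>1$, $(\alpha)$ and $(\beta)$ hold and $(\omega)$ fails, the tuple of JNFs can be {\em reduced}: in each JNF take an eigenvalue with the most blocks, and shorten by one each of its $2n-\sum_jr_j$ smallest blocks.

\begin{defi}
A tuple of JNFs is {\em good} if $n=1$, or if it satisfies $(\alpha)$ and $(\beta)$ and zero or more reductions lead to a tuple which has size $1$ or satisfies $(\omega)$.
\end{defi}

\begin{tm}\label{generic}
{\rm (Kostov \cite[\S1.5]{Ko2}; trivial for $n=1$.)} Suppose that the tuple of JNFs is good, that the multiplicities of the eigenvalues have greatest common divisor $1$, and that the eigenvalues satisfy (\ref{evs}) and are generic. Then the DSP is solvable.
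\end{tm}

Goodness will be used only through the inequality $\kappa\le2$ and through Theorem~\ref{generic}. This existence theorem, which plays the same role in \cite{Ko1}, is the only result on the DSP that we quote.

The DSP is now solved for arbitrary eigenvalues: see \cite{CB} for the additive version and \cite{CBS,CBH,Sh,He} for the multiplicative one. Those criteria concern irreducible tuples, whereas the difficulty below is to exclude reducible ones. We do not use them.

\subsection{The main result}

\begin{defi}\label{special}
{\rm (\cite{Ko1}.)} A tuple of classes $C_j$ with $\kappa=2$ is {\em special} if $n=ml$ with $m>1$, and there are classes $C_j''$ of size $l$ such that

1) the direct sum of $m$ copies of $C_j''$ lies in the closure of $C_j$, for every $j$;

2) the tuple of JNFs of the classes $C_j''$ is good;

3) the eigenvalues of the classes $C_j''$ have sum $0$, resp.\ product $1$.

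\noindent It is {\em special-diagonal} if the classes $C_j''$ can be taken diagonalizable.
\end{defi}

In the additive version, 3) follows from 1) and (\ref{evs}).

\begin{tm}\label{main}
{\rm (Kostov \cite{Ko1}.)} In both versions, a representation whose tuple of conjugacy classes is special-diagonal has a non-trivial centralizer. In other words, the weak DSP is not solvable for such classes.
\end{tm}

\begin{rem}
Kostov asked whether the theorem holds for all special tuples, and expected that it does; see \cite{Ko1} and \cite[\S4.2]{Ko3}. The Appendix, which the proof does not use, gives a counterexample of size $6$.
\end{rem}

\subsection{Plan of the proof of Theorem \ref{main}}\label{plan}

\begin{nota}
For representations $X,Y$, let $\Hom_j(X,Y)$ be the space of linear maps $T:X\to Y$ with $Y_jT=TX_j$ for the single index $j$, and let $h_j(X,Y)$ be its dimension. Let $h(X,Y)$ be the dimension of the space of morphisms $X\to Y$. Put
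\[
\chi(X,Y)=(1-p)\dim X\dim Y+\sum_{j=1}^{p+1}h_j(X,Y).
\]
\end{nota}

The function $\chi$ is additive under direct sums in each argument. It is symmetric, because the maps $T\mapsto Y_jT-TX_j$ and $S\mapsto SY_j-X_jS$ are adjoint for the pairing $\tr(ST)$ and so have equal rank. The class of $X_j$ has dimension $(\dim X)^2-h_j(X,X)$, so $\chi(X,X)$ is the index of rigidity of $X$.

We need two inequalities, proved in Section~\ref{tool} and Subsection~\ref{prquot} respectively.

\begin{lm}\label{scott}
{\rm (Scott's inequality, cf.\ \cite{Sc}.)} $\chi(X,Y)\le h(X,Y)+h(Y,X)$.
\end{lm}

\begin{lm}\label{quot}
If $U$ is a subrepresentation of $V$ and $Q=V/U$, then
\[
\chi(Q,Q)\ge\chi(V,V)-2\chi(U,V)+\chi(U,U).
\]
\end{lm}

From them we deduce, in Subsection~\ref{prkey}, the following statement.

\begin{prop}\label{key}
Let $W$ be an irreducible representation with diagonalizable operators $W_j$ and $\chi(W,W)=2$. Let $V$ be a representation with $\chi(V,V)>0$. Suppose that, for some $m$ and all $j$, the characteristic polynomial of $V_j$ is the $m$-th power of that of $W_j$. Then $W$ is both a quotient and a subrepresentation of $V$.
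\end{prop}

If $m>1$, the composite $V\twoheadrightarrow W\hookrightarrow V$ is a non-scalar element of the centralizer. It remains to supply $W$. Theorem~\ref{generic} does this after a small change of the eigenvalues; see Subsection~\ref{end}.

\begin{rems}
1) The only earlier proof known to us is that of \cite{Ko1}. It identifies every composition factor of $V$. For this it uses Gabber's theorem that the composition factors of a rigid representation are rigid, his non-existence result for irreducible tuples, and the uniqueness of irreducible rigid tuples. A theorem of Bolibrukh carries the last two over to the additive version. None of these is needed here, since our induction keeps track of nothing but the sign of $\chi(V,V)$.

2) Several ideas are borrowed. The deformation of the eigenvalues and the endomorphism $V\to W\to V$ are Kostov's \cite{Ko1,Ko2}. Obtaining a morphism in one of the two directions from $\chi>0$ is Katz's argument \cite[Theorem~1.1.2]{Ka}, and Gabber combines it with semicontinuity in \cite{Ko1}. The inductive step imitates the reflection $v\mapsto v-(w,v)w$ of a root system, familiar from the theory of preprojective algebras; cf.\ \cite[\S4]{CB} and \cite[\S2]{BK}. Our contribution is to carry out this step by means of Lemma~\ref{quot}, which yields morphisms in both directions.
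\end{rems}

\section{The technical tool}\label{tool}

One standard computation gives both Scott's inequality and the deformation. Let $X,Y$ be representations and let $L$ be the space of all linear maps $X\to Y$. Define $D_j:L\to L$ by
\[
D_jT=Y_jT-TX_j,\qquad\mbox{resp.}\qquad
D_j=\rho_1\cdots\rho_{j-1}(\rho_j-1),\quad\rho_jT=Y_jTX_j^{-1}.
\]
Then
\begin{equation}\label{D}
\ker D_j=\Hom_j(X,Y),\qquad\sum_jD_j=0,\qquad\codim_L\sum_j\im D_j=h(Y,X).
\end{equation}
The first equality is clear. The second follows from (\ref{rel}); in the multiplicative version the sum telescopes to $\rho_1\cdots\rho_{p+1}-1$.

For the third, write a linear form on $L$ as $T\mapsto\tr(ST)$ with $S:Y\to X$. In the additive version it vanishes on $\im D_j$ exactly when $SY_j=X_jS$. In the multiplicative version it vanishes on all the $\im D_j$ exactly when it is invariant under all products $\rho_1\cdots\rho_j$, that is, under all $\rho_j$. This again means $SY_j=X_jS$ for all $j$.

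\medskip\noindent{\em Proof of Lemma \ref{scott}.} Consider the maps
\[
L\longrightarrow\bigoplus_j\im D_j\longrightarrow L
\]
given by $T\mapsto(D_jT)_j$ and by summation. By (\ref{D}), their composite is zero, their ranks are $\dim L-h(X,Y)$ and $\dim L-h(Y,X)$, and the middle space has dimension $2\dim L-\chi(X,Y)$. The sum of the two ranks is at most this dimension. \hfill$\Box$

\begin{lm}\label{deform}
{\rm (Cf.\ \cite[\S2]{Ko2}.)} Let $V$ be a representation with trivial centralizer. Let $\lambda_{i,j}$ be the distinct eigenvalues of $V_j$ and $n_{i,j}$ their multiplicities. For every small enough $t=(t_{i,j})$ with $\sum n_{i,j}t_{i,j}=0$, there is a representation with trivial centralizer, with the same JNFs, and with eigenvalues $\lambda_{i,j}+t_{i,j}$, resp.\ $\lambda_{i,j}e^{t_{i,j}}$.
\end{lm}

\noindent{\em Proof.} Put $n=\dim V$. Obtain $V_j(t)$ from $V_j$ by adding $t_{i,j}$, resp.\ multiplying by $e^{t_{i,j}}$, on the generalized eigenspace of each $\lambda_{i,j}$. For $g=(g_j)\in GL(n,\mathbb C)^{p+1}$, let $F(g,t)$ be the sum, resp.\ the product, of the matrices $g_j^{-1}V_j(t)g_j$. The condition on $t$ makes $F$ a map into $sl(n,\mathbb C)$, resp.\ $SL(n,\mathbb C)$.

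At $g_j=I$, $t=0$, the differential of $F$ in $g$ is $(T_j)\mapsto\sum_jD_jT_j$, with $X=Y=V$. By (\ref{D}) its image has dimension $n^2-1$, so it is all of $sl(n,\mathbb C)$. The implicit function theorem gives $g(t)$, with $g_j(t)\to I$ as $t\to0$, such that $F(g(t),t)=0$, resp.\ $I$. For small $t$ the JNFs are unchanged, and the centralizer stays trivial because this is an open condition. \hfill$\Box$

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Lemma \ref{quot}}\label{prquot}

Fix $j$ and let $P=\{f\in\Hom_j(V,V):f(U)\subset U\}$. The kernel of the map
\[
\Hom_j(V,V)\oplus\Hom_j(U,U)\longrightarrow\Hom_j(U,V),\qquad(f,g)\mapsto f|_U-g,
\]
is isomorphic to $P$. The kernel of the natural map $P\to\Hom_j(Q,Q)$ is $\Hom_j(V,U)$. Therefore
\[
h_j(V,V)+h_j(U,U)-h_j(U,V)\le\dim P\le h_j(V,U)+h_j(Q,Q).
\]
Sum over $j$, and use $h_j(V,U)=h_j(U,V)$ and $\dim Q=\dim V-\dim U$. \hfill$\Box$

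\subsection{Proof of Proposition \ref{key}}\label{prkey}

$1^0$. Fix $W$. Suppose that some $V$ satisfying the hypotheses has $h(V,W)=0$, and choose one of least dimension. Put $k=\chi(W,V)$.

The matrix $W_j^{\oplus m}$ is conjugate to the semisimple part of $V_j$, so it lies in the closure of the class of $V_j$. The dimension of a kernel can only grow in a limit, so $h_j(W^{\oplus m},V)\ge h_j(V,V)$. Hence $mk\ge\chi(V,V)>0$, and $k\ge1$.

\medskip
$2^0$. Since $h(V,W)=0$, Lemma~\ref{scott} gives $h(W,V)\ge k$. By Schur's lemma, $k$ linearly independent morphisms $W\to V$ embed $U=W^{\oplus k}$ in $V$. For $Q=V/U$, Lemma~\ref{quot} gives
\[
\chi(Q,Q)\ge\chi(V,V)-2k\,\chi(W,V)+k^2\chi(W,W)=\chi(V,V)>0 .
\]
In particular $Q\ne0$. The characteristic polynomial of $Q_j$ is the $(m-k)$-th power of that of $W_j$. Also $h(Q,W)=0$, because $Q$ is a quotient of $V$. This contradicts the choice of $V$.

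\medskip
$3^0$. Thus every $V$ satisfying the hypotheses has a non-zero morphism to $W$, which is surjective because $W$ is irreducible. The hypotheses also hold for the dual representations $V^*,W^*$, whose operators are the transposes, resp.\ the inverse transposes. Transposing a surjection $V^*\to W^*$ gives an embedding $W\to V$. \hfill$\Box$

\subsection{End of the proof}\label{end}

Suppose that a representation with trivial centralizer has special-diagonal classes $C_j$. Take $m$, $l$ and diagonalizable $C_j''$ as in Definition~\ref{special}. Let $\lambda_{i,j}$ be the distinct eigenvalues of $C_j''$ and $\mu_{i,j}$ their multiplicities. Their multiplicities in $C_j$ are $m\mu_{i,j}$.

\medskip
$1^0$. {\em The index of rigidity $\kappa''$ of the classes $C_j''$ is $2$, and $\gcd(\mu_{i,j})=1$.}

The dimension $d_j''=l^2-\sum_i\mu_{i,j}^2$ of $C_j''$ is even. The direct sum of $m$ copies of $C_j''$ is a class of dimension $m^2d_j''\le d_j$. So $\kappa''$ is even and $m^2\kappa''\ge2$, while $\kappa''\le2$ by goodness. Hence $\kappa''=2$. A common divisor of all the $\mu_{i,j}$ divides $l$, so its square divides $\kappa''=2$.

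\medskip
$2^0$. {\em The hyperplane $H=\{t:\sum\mu_{i,j}t_{i,j}=0\}$ contains arbitrarily small $t$ for which the eigenvalues $\lambda_{i,j}+t_{i,j}$, resp.\ $\lambda_{i,j}e^{t_{i,j}}$, taken with multiplicities $\mu_{i,j}$, are generic.}

A selection as in the definition of genericity is given by an integer vector $\nu\ne0,\mu$ with $0\le\nu_{i,j}\le\mu_{i,j}$. By $1^0$, $\nu$ is not proportional to $\mu$, so the linear form $\sum\nu_{i,j}t_{i,j}$ is non-zero on $H$. The selected eigenvalues have sum $0$, resp.\ product $1$, only when the value of this form lies in a fixed discrete set. So each of the finitely many $\nu$ excludes a nowhere dense subset of $H$.

\medskip
$3^0$. Fix such a $t$, small enough for Lemma~\ref{deform}. That lemma gives a representation $V$ of dimension $n$ with the new eigenvalues, with trivial centralizer and with $\chi(V,V)=2$.

Since $t\in H$, the new eigenvalues with multiplicities $\mu_{i,j}$ still have sum $0$, resp.\ product $1$. Theorem~\ref{generic} therefore gives an irreducible representation $W$ of dimension $l$ with these eigenvalues and with the diagonal JNFs of the classes $C_j''$. By $1^0$, $\chi(W,W)=2$.

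Proposition~\ref{key} now yields a morphism $V\twoheadrightarrow W\hookrightarrow V$. Its rank is $l$, and $0<l<n$, so it is not scalar. This contradiction proves Theorem~\ref{main}. \hfill$\Box$

\section*{Appendix. Diagonalizability cannot be dropped}

We exhibit, in both versions, a special quadruple of classes of size $6$ for which the weak DSP is solvable. Put
\[
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
B=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
S=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\]
\[
A_1=\begin{pmatrix}N&0&R\\0&N&S\\0&0&0\end{pmatrix},\qquad A_2=\diag(0,0,N).
\]
Let $K=-B-N$, resp.\ $K=(I-N)B$. In both cases $K$ has distinct eigenvalues. For $j=1,2$ put $V_j=A_j$, resp.\ $V_j=I+A_j$. Put $V_3=\diag(K,K,K)$, and $V_4=-V_1-V_2-V_3$, resp.\ $V_4=V_1V_2V_3$.

The diagonal blocks of $V_4$ equal $B$, and its other non-zero blocks are $-R,-S$, resp.\ $RB,SB$. These anticommute with $B$, so $V_4^2=I$. In particular (\ref{rel}) holds in both versions.

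The diagonal blocks of $V$ are representations $W,W,W'$, where
\[
W=(N,0,K,B),\qquad W'=(0,N,K,B),
\]
with $I$ added to the first two entries in the multiplicative version. They are irreducible, as $N$ and $B$ have no common eigenvector. They are not isomorphic, as $W_1'$ is scalar and $W_1$ is not.

\medskip
$1^0$. {\em The classes are special.} We have $A_1^3=0$ and $\rk A_1^2=2$, so $V_1$ has two Jordan blocks of size $3$. The matrix $A_2$ is nilpotent of rank $1$. The matrices $V_3,V_4$ are diagonalizable with multiplicities $(3,3)$. Hence $\kappa=72-(24+10+18+18)=2$.

Take for $C_j''$ the class of $W_j$. Then $W_j^{\oplus3}$ lies in the closure of the class of $V_j$. The classes $C_j''$ have index of rigidity $2$ and $(r_j)=(1,0,1,1)$, and one reduction leads to size $1$. So their tuple of JNFs is good.

\medskip
$2^0$. {\em The centralizer is trivial.} Since $h(W,W')=0$, an endomorphism of $V$ preserves $W\oplus W$. It acts on the quotient $W'$ by a scalar. After subtracting this scalar we are left with a pair of morphisms $V\to W$.

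By Schur's lemma each of them has the block form $(aI,bI,T)$. Compatibility with the first operator gives $aR+bS=NT$. The second rows of the two sides are $(a,b)$ and $(0,0)$, so $a=b=0$. Then $T$ is a morphism $W'\to W$, hence $T=0$. \hfill$\Box$

\begin{thebibliography}{CBH}

\bibitem[BK]{BK} P.~Baumann, J.~Kamnitzer, Preprojective algebras and MV polytopes, Represent. Theory 16 (2012), 152--188; arXiv:1009.2469.

\bibitem[CB]{CB} W.~Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, Duke Math. J. 118 (2003), 339--352; arXiv:math/0103101.

\bibitem[CBH]{CBH} W.~Crawley-Boevey, A.~Hubery, The Deligne--Simpson problem, arXiv:2509.11998.

\bibitem[CBS]{CBS} W.~Crawley-Boevey, P.~Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem, Adv. Math. 201 (2006), 180--208.

\bibitem[He]{He} L.~Hennecart, The Deligne--Simpson problem via 2-Calabi--Yau categories, arXiv:2604.06991.

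\bibitem[Ka]{Ka} N.~M.~Katz, Rigid local systems, Ann. of Math. Studies 139, Princeton University Press, 1996.

\bibitem[Ko1]{Ko1} V.~P.~Kostov, On the weak Deligne--Simpson problem for index of rigidity 2, with an appendix by O.~Gabber, arXiv:math/0204030.

\bibitem[Ko2]{Ko2} V.~P.~Kostov, On the Deligne--Simpson problem, Tr. Mat. Inst. Steklova 238 (2002), 158--195; arXiv:math/0011013.

\bibitem[Ko3]{Ko3} V.~P.~Kostov, The Deligne--Simpson problem -- a survey, J. Algebra 281 (2004), 83--108; arXiv:math/0206298.

\bibitem[Sc]{Sc} L.~L.~Scott, Matrices and cohomology, Ann. of Math. 105 (1977), 473--492.

\bibitem[Sh]{Sh} C.~Shu, The tame Deligne--Simpson problem, arXiv:2509.11841.

\bibitem[Si]{Si} C.~T.~Simpson, Products of matrices, Canadian Math. Soc. Conf. Proc. 12 (1992), 157--185.

\end{thebibliography}
\end{document}
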